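\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{defin}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\omu}{\widehat{\mu}}

\title{Hyperfinite actions and a Dye theorem for invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Ab\'ert--Elek characterization of hyperfinite permutation actions to all countable groups and add a new condition to it. An action without finite orbits is hyperfinite if and only if it can be realized on a prescribed countably infinite amenable group so that all invariant means of that group are preserved. We also determine the actions whose invariant means are, up to a bijection, exactly those of $\Z$. This settles a question of van Douwen for every countable amenable group. In uncountable cardinalities, the corresponding uniqueness theorem holds for abelian groups and fails for nilpotent groups.
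\end{abstract}

\section{Introduction}

Let a countable group $\Gamma$ act on a countably infinite set $X$. A \emph{mean} is a finitely additive probability measure defined on all subsets of $X$. It is \emph{diffuse} if it vanishes on finite sets. The action is \emph{amenable} if it preserves a mean. An invariant mean on a group will always be a left-invariant one.

An invariant mean $\mu$ defines an invariant regular Borel measure $\omu$ on the Stone--\v Cech compactification $\beta X$. We call $\mu$ \emph{hyperfinite} if, off an invariant null set, the orbit relation on $(\beta X,\omu)$ is an increasing union of measurable equivalence relations with finite classes. Ab\'ert and Elek \cite{AE} called an action hyperfinite if it has such a mean. For finitely generated groups, their main theorem characterizes these actions by F{\o}lner sequences and by small separating sets.

Throughout, $S$ denotes a finite symmetric subset of $\Gamma$ containing $1$. The \emph{$S$-graph} joins $x$ to $sx$ for $s\in S$. A set $Y\subseteq X$ is an \emph{$S$-separator} if the $S$-graph induced on $X\setminus Y$ has components of bounded size. Put
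$$\partial_SF=\{x\in F\mid Sx\not\subseteq F\}.$$
Nonempty finite sets $F_n$ form a \emph{F{\o}lner sequence} if $|\partial_SF_n|/|F_n|\to0$ for all $S$. The sequence is \emph{diffuse} if $|F_n\cap A|/|F_n|\to 0$ for all finite $A$. It is \emph{hyperfinite} if for all $S$ and $\e>0$ there is a $K$ such that each $F_n$ falls into $S$-components of size at most $K$ after deleting at most $\e|F_n|$ points.

Our first result removes finite generation from the theorem of Ab\'ert and Elek and adds a fourth condition.

\begin{theorem}\label{t1}
Let a countable group $\Gamma$ act on a countably infinite set $X$, and let $H$ be any countably infinite amenable group. The following are equivalent:\\
1) Some diffuse invariant mean is hyperfinite;\\
2) There is a diffuse hyperfinite F{\o}lner sequence;\\
3) There is a diffuse invariant mean $\mu$ such that for all $S$ and $\e>0$ some $S$-separator $Y$ has $\mu(Y)<\e$;\\
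4) $X$ can be identified with $H$ so that every invariant mean on $H$ is $\Gamma$-invariant.
\end{theorem}

If all orbits are infinite, the word ``diffuse'' is redundant. If there is a finite orbit, then 1)--3) hold trivially once this word is dropped. So Theorem \ref{t1} contains \cite[Theorem 1]{AE}.

By the theorems of Dye \cite{Dye} and of Ornstein and Weiss \cite{OW}, all free ergodic probability measure preserving actions of countably infinite amenable groups on standard spaces are orbit equivalent. For permutation actions we use the following substitute for orbit equivalence.

\begin{defin}
Two actions are \emph{mean equivalent} if some bijection of the underlying sets carries the invariant means of the first exactly onto those of the second. Two groups are mean equivalent if their left regular actions are.
\end{defin}

Call an action \emph{aperiodic} if for every $k$ there is an $S$ with $|Sx|\geq k$ for all $x$. Free actions of infinite groups are aperiodic. For finitely generated groups, aperiodicity just says that all orbits are infinite. In general it is stronger, as the group of finitary permutations of $\N$ shows.

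\begin{theorem}\label{t2}
For an action of a countable group on a countably infinite set, the following are equivalent:\\
1) The action is amenable and aperiodic, and all its invariant means are hyperfinite;\\
2) F{\o}lner sequences exist, and each of them is hyperfinite and satisfies $|F_n|\to\infty$;\\
3) The action is amenable and aperiodic, and for all $S$ and $\e>0$ there is an $S$-separator $Y$ with $\mu(Y)<\e$ for every invariant mean $\mu$;\\
4) The action is mean equivalent to the regular action of $\Z$.\\
These conditions hold for all aperiodic actions of countable amenable groups. Any bijection as in 4) carries the F{\o}lner sequences of the action exactly onto those of $\Z$.
\end{theorem}

In particular, the sets of invariant means of any two countably infinite amenable groups are affinely homeomorphic. Chou \cite{Chou} showed that they have the same cardinality.

The closest earlier work concerns amenable groups acting on themselves. Using the exact tilings of \cite{DHZ}, Downarowicz, Oprocha, Wi\c{e}cek and Zhang \cite[Corollary B.7]{DOWZ} enumerate such a group by $\Z$ so that all long intervals are almost invariant. This gives one of the two inclusions in 4) for regular actions, and that special case should be regarded as a small step beyond their construction. We borrow their idea of ordering nested tiles. Elek and Tim\'ar \cite{ET} obtain exact F{\o}lner tilings of bounded degree graphs that have Property A and contain F{\o}lner sets near every vertex. We assume neither property, and our actions need not have such tilings. A topological counterpart is due to Glasner and Liu \cite{GL}: a minimal Cantor action of a countable amenable group has the same invariant measures as some minimal homeomorphism. The space $\beta X$ is neither metrizable nor minimal, and we do not use their result.

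For finitely generated groups we can allow finite orbits and obtain a complete classification. Write $X_\infty$ for the union of the infinite orbits.

\begin{theorem}\label{t3}
Consider actions of finitely generated groups on countably infinite sets all of whose invariant means are hyperfinite. A complete invariant for mean equivalence consists of the number of orbits of each finite size, together with the information whether $X_\infty$ is empty, amenable, or nonempty and non-amenable.
\end{theorem}

An action is \emph{almost free} if nontrivial elements have finitely many fixed points. Van Douwen \cite{Dou} asked whether $F_2$ has an almost free transitive action on a given countably infinite amenable group $H$ that preserves all invariant means on $H$. For finitely generated $H$, Ab\'ert and Elek showed that it does not, but that a faithful transitive action with this property exists. We treat all $H$, and groups other than $F_2$.

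\begin{theorem}\label{t4}
Let $H$ be a countably infinite amenable group.
\begin{enumerate}
\item A countably infinite group has an almost free action on $H$ preserving all invariant means if and only if it is amenable. In that case it has a free transitive action whose invariant means are exactly those of $H$.
\item For every countable group $\Lambda$, the free product $\Lambda*\Z$ has a faithful transitive action on $H$ whose invariant means are exactly those of $H$.
\end{enumerate}
\end{theorem}

Chou's theorem holds in all infinite cardinalities, so it is natural to ask whether any two amenable groups of the same cardinality are mean equivalent. This fails in every uncountable cardinality.

\begin{theorem}\label{t5}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item All abelian groups of cardinality $\kappa$ are mean equivalent.
\item For every regular uncountable $\lambda\leq\kappa$ there are $2^\lambda$ two-step nilpotent groups of cardinality $\kappa$, no two of which are mean equivalent.
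\end{enumerate}
\end{theorem}

For regular $\kappa$ this gives $2^\kappa$ classes, the largest possible number. For singular $\kappa$ we do not determine the exact number. Farah and Katsura \cite{FK} proved a similar non-uniqueness result for nonseparable hyperfinite factors.

\section{Tilings and the Stone--\v Cech compactification}

Fix an exhaustion $S_1\subseteq S_2\subseteq\dots$ of $\Gamma$. Let $M$ be the weak* compact convex set of invariant means on $X$, and let $M(\Z)$ be the corresponding set for $\Z$. For a nonempty closed $N\subseteq M$ put
$$d_N(A)=\max_{\mu\in N}\mu(A).$$
We call $N$ \emph{uniformly hyperfinite} if for all $S$ and $\e>0$ some $S$-separator $Y$ has $d_N(Y)<\e$. A \emph{limit mean} of a F{\o}lner sequence is a cluster point of the uniform measures on its terms. Limit means are invariant.

\begin{lemma}\label{piece}
Let $\mu$ be a mean on an arbitrary set and let $\sigma$ be a permutation. Suppose that for each $\e>0$ there are $\mu$-preserving permutations $\tau_1,\dots,\tau_m$ with $\sigma x\in\{\tau_1x,\dots,\tau_mx\}$ outside a set of measure less than $\e$. Then $\sigma$ preserves $\mu$.
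\end{lemma}
\begin{proof}
Take disjoint sets $X_i$ of total measure greater than $1-\e$ with $\sigma=\tau_i$ on $X_i$. Then $\mu(\sigma A)\geq\sum_i\mu(\tau_i(A\cap X_i))\geq\mu(A)-\e$. Hence $\mu(\sigma A)\geq\mu(A)$ for all $A$. Apply this to the complement of $A$ as well.
\end{proof}

A \emph{tiling} is a partition $\cP$ of $X$ for which there is a finite $T\subseteq\Gamma$ with $\cP(x)\subseteq Tx$ for all $x$. Here $\cP(x)$ is the tile containing $x$. We call $T$ a \emph{bound} for $\cP$, and write $\partial_S\cP=\bigcup_{P\in\cP}\partial_SP$.

\begin{lemma}\label{aver}
Let $\cP$ be a tiling, $\mu\in M$ and $c>0$. If $|A\cap P|\leq c|B\cap P|$ for all tiles $P$, then $\mu(A)\leq c\mu(B)$.
\end{lemma}
\begin{proof}
Let $\tau$ be a permutation whose cycles are the tiles. It has finite order, and it preserves $\mu$ by Lemma \ref{piece}. Averaging over its powers shows that $\mu(A)$ is the integral of $|A\cap\cP(x)|/|\cP(x)|$, and likewise for $B$.
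\end{proof}

\begin{lemma}\label{nest}
$N$ is uniformly hyperfinite if and only if for all $S$ and $\e>0$ some tiling $\cP$ has $d_N(\partial_S\cP)<\e$. In this case $\cP$ can be chosen coarser than any given tiling.
\end{lemma}
\begin{proof}
The set $\partial_S\cP$ is an $S$-separator. Conversely, if $Y$ is an $S$-separator, then the components of $X\setminus Y$ and the points of $Y$ form a tiling $\cP$ with $\partial_S\cP\subseteq SY$.

Let $\mathcal R$ be a tiling with bound $T$. Choose $S'\supseteq TS$ and a tiling $\mathcal Q$ with $d_N(\partial_{S'}\mathcal Q)<\e$. Pick a base point in each tile of $\mathcal R$, and merge the tiles whose base points lie in the same tile of $\mathcal Q$. This gives a tiling $\cP$. If $x\notin\partial_{S'}\mathcal Q$, then the base points of all $\mathcal R(sx)$, $s\in S$, lie in $\mathcal Q(x)$. So $\partial_S\cP\subseteq\partial_{S'}\mathcal Q$.
\end{proof}

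For finitely generated groups the next statement is proved in \cite{AE}. We write $U_A$ for the clopen set of ultrafilters containing $A$, so that $\omu(U_A)=\mu(A)$.

\begin{propo}\label{beta}
An invariant mean $\mu$ is hyperfinite if and only if $\{\mu\}$ is uniformly hyperfinite.
\end{propo}
\begin{proof}
Suppose that $\{\mu\}$ is uniformly hyperfinite. Take successively coarser tilings $\cP_n$ with $\mu(\partial_{S_n}\cP_n)\to0$, and permutations $\tau_n$ whose cycles are their tiles. Let $R_n$ be the orbit relation of $\tau_n$ on $\beta X$. It is closed and has finite classes. On the parts of a finite partition of $X$, the map $\tau_n$ agrees with elements of $\Gamma$ and with powers of $\tau_{n+1}$. So the $R_n$ increase and lie in the orbit relation of $\Gamma$. In the same way, $S_n\omega\subseteq R_n(\omega)$ whenever $\partial_{S_n}\cP_n\notin\omega$. Hence their union is the orbit relation off an invariant null set.

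Now let $\mu$ be hyperfinite, and fix $S$ and $\e$. By regularity there are a finite equivalence relation $R$, a number $K$ and a compact set $C$ with $\omu(C)>1-\e$ such that $S\omega\subseteq R(\omega)$ and $|R(\omega)|\leq K$ for $\omega\in C$. The $S$-components of $C$ then have size at most $K$. Let $\mathcal F=\{A\mid C\subseteq U_A\}$. It is enough to find an $A\in\mathcal F$ whose $S$-components have size at most $K$.

If there is none, then each $A\in\mathcal F$ contains distinct points $\gamma_0x,\dots,\gamma_Kx$, where $\gamma_0=1$ and each later $\gamma_i$ lies in $S\gamma_j$ for some $j<i$. There are finitely many such tuples $(\gamma_i)$ and $\mathcal F$ is a filter, so one tuple works for all $A$. The corresponding sets of suitable points $x$ all belong to some ultrafilter $\omega$. Then $\gamma_i\omega\in C$ for all $i$. These ultrafilters are distinct, because the set of points moved by a permutation $g$ is a union of three sets $B$ with $gB\cap B=\emptyset$. So $C$ has a component with more than $K$ points, a contradiction.
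\end{proof}

\section{Uniformly hyperfinite sets of means}

We start with a standard consequence of the arguments of Day \cite{Day} and Namioka \cite{Nam}.

\begin{lemma}\label{nam}
Let $\mu\in M$ and $0<\e<\mu(A)$. For every $S$ there is a nonempty finite $F$ with $|\partial_SF|\leq\e|F|$ and $|F\cap A|\geq(\mu(A)-\e)|F|$.
\end{lemma}
\begin{proof}
Finitely supported probability measures are weak* dense in the means, and weak and norm closures of convex sets agree. So there is such a measure $p$ with $p(A)>\mu(A)-\e/2$ and $\sum_{s\in S}\|sp-p\|_1<\e^2/2$. Integrating over the level sets $F=\{p>t\}$, we find one with
$|F\cap A|-\e^{-1}|\partial_SF|>(\mu(A)-\e)|F|$.
\end{proof}

The proof of the next proposition is an exhaustion argument of the kind used in \cite{CFW} and \cite{ET}.

\begin{propo}\label{unif}
A nonempty closed set $N\subseteq M$ is uniformly hyperfinite in each of the following cases.
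\begin{itemize}
\item[(a)] Every mean in $N$ is hyperfinite.
\item[(b)] Every F{\o}lner sequence is hyperfinite.
\item[(c)] $\Gamma$ is amenable.
\end{itemize}
\end{propo}
\begin{proof}
Fix $S$ and $\e$. For $P\subseteq R\subseteq X$, let $\partial^RP$ be the set of points of $P$ with an $S$-neighbour in $R\setminus P$. Call $P$ \emph{removable} from $R$ if it is finite and nonempty and $|\partial^RP|\leq\e|P|$. If $P$ is removable, then so is one of its components.

Let $R_0=X$. We obtain $R_k$ from $R_{k-1}$ by deleting connected removable sets of size at most $k$, one at a time and transfinitely, until none is left. When $P$ is deleted from the current remainder $R$, we mark the points of $\partial^RP$. An edge between two deleted sets has a marked endpoint. So $R_k$ and the points marked up to stage $k$ form an $S$-separator $Y$. By Lemma \ref{aver}, $d_N(Y)\leq\e+d_N(R_k)$.

It remains to show that $d_N(R_k)\to0$. Otherwise, compactness gives $\mu\in N$ and $\delta>0$ with $\mu(R_k)\geq\delta$ for all $k$. Since $R_k$ has no removable set of size at most $k$, we have
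\begin{equation}\label{stuck}
\e|Q\cap R_k|\leq|\partial_SQ|\qquad\mbox{whenever } Q\subseteq X,\ |Q|\leq k.
\end{equation}

In case (a), take a tiling with $\mu(\partial_S\cP)<\e\delta$, and let $k$ bound the size of its tiles. Then (\ref{stuck}) contradicts Lemma \ref{aver}.

In case (b), Lemma \ref{nam} gives a F{\o}lner sequence with $|F_k\cap R_k|\geq\delta|F_k|/2$. As it is hyperfinite, there is a $K$ such that for all large $k$ the set $F_k$ is partitioned into sets $Q$ of size at most $K$ with $\sum_Q|\partial_SQ|<\e\delta|F_k|/2$. This contradicts (\ref{stuck}).

In case (c), take a finite $F\subseteq\Gamma$ with $\sum_{s\in S}|F\setminus sF|<\e\delta|F|/2$, and let $k=|F|$. By invariance of $\mu$ there is an $x$ such that $gx\in R_k$ for at least $\delta|F|/2$ elements $g\in F$. Put $m(y)=|\{g\in F\mid gx=y\}|$ and $Q_t=\{m\geq t\}$ for $t=1,2,\dots$. Then $\sum_t|Q_t\cap R_k|\geq\delta|F|/2$, while
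$$\sum_t|\partial_SQ_t|\leq\sum_{s\in S}\sum_y(m(y)-m(sy))_+\leq\sum_{s\in S}|F\setminus sF|.$$
Again this contradicts (\ref{stuck}).
\end{proof}

Recall that a convex set $N\subseteq M$ is a \emph{face} if it contains both endpoints of any segment in $M$ whose interior it meets. For closed faces, the following lemma plays the role of the ergodic theorem.

\begin{lemma}\label{face}
Let $N$ be a nonempty closed face, $d_N(A)<\eta$ and $\theta>0$. There are $S$ and $\delta>0$ such that for every tiling with $d_N(\partial_S\cP)<\delta$, the union $B$ of the tiles with $|P\cap A|>\eta|P|$ satisfies $d_N(B)<\theta$.
\end{lemma}
\begin{proof}
Otherwise there are tilings $\cP_n$ with $d_N(\partial_{S_n}\cP_n)\to0$ and means $\mu_n\in N$ such that the corresponding sets $B_n$ have $\mu_n(B_n)\geq\theta$. Along a nonprincipal ultrafilter $\omega$ on $\N$ put
$$\mu=\lim_\omega\mu_n,\qquad\nu(D)=\lim_\omega\mu_n(D\cap B_n).$$
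For $s\in S_n$ we have $sB_n\triangle B_n\subseteq\partial_{S_n}\cP_n$, so $\nu$ is invariant. Also $\nu\leq\mu\in N$ and $\nu(X)\geq\theta$. As $N$ is a face, $\nu/\nu(X)\in N$. But Lemma \ref{aver} gives $\nu(A)\geq\eta\nu(X)$, a contradiction.
\end{proof}

\begin{lemma}\label{minim}
If some diffuse invariant mean $\mu$ is hyperfinite, then there is a nonempty closed uniformly hyperfinite face consisting of diffuse means.
\end{lemma}
\begin{proof}
Take $S_n$-separators $Y_n$ with $\mu(Y_n)<4^{-n}$. The diffuse invariant means form a closed face. On this face, $\Phi(\nu)=\sum_n2^n\nu(Y_n)$ is affine and lower semicontinuous, with values in $[0,\infty]$, and $\Phi(\mu)\leq1$. So the minimizers of $\Phi$ form a nonempty closed face $N$, and $d_N(Y_n)\leq2^{-n}$.
\end{proof}

\section{Enumerations}\label{enum}

Call a nonempty closed face $N$ \emph{aperiodic} if for every $k$ there is an $S$ with $d_N(\{x\mid |Sx|<k\})=0$. A point of positive measure has a finite orbit, so the means in such a face are diffuse. This section proves the main step in Theorems \ref{t1} and \ref{t2}.

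\begin{propo}\label{sand}
Let $N$ be a nonempty closed face of $M$ that is aperiodic and uniformly hyperfinite. Then $X$ can be identified with $\Z$ so that
$$N\subseteq M(\Z)\subseteq M.$$
\end{propo}

Write $X=\{x_1,x_2,\dots\}$ and $\e_n=4^{-n}$. We construct successively coarser tilings $\cP_n$, and declare some tiles of $\cP_n$ to be \emph{good tiles of level $n$}. Let $U_n$ be their union, and let $K_n$ be the largest size of a tile of $\cP_n$. The tiling $\cP_0$ consists of the singletons, all of them good. Put
$$\eta_0=\frac14,\qquad\eta_n=\frac{\e_n}{4K_{n-1}}\quad(n\geq1).$$
For $n\geq1$, a tile $P\in\cP_n$ is good if
\begin{itemize}
\item[(G1)] $|\partial_{S_n}P|\leq\e_n|P|$,
\item[(G2)] $K_{n-1}\leq\e_n|P|$,
\item[(G3)] $|P\setminus U_{n-1}|\leq\eta_{n-1}|P|$,
\item[(G4)] $P$ contains none of $x_1,\dots,x_n$.
\end{itemize}

\begin{lemma}\label{good}
The tilings can be chosen so that $d_N(X\setminus U_n)<\eta_n$ for all $n$.
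\end{lemma}
\begin{proof}
This is trivial for $n=0$. Suppose that $\cP_{n-1}$ has been chosen, so that $\eta_n$ is determined. Using Lemma \ref{nest}, take a coarser tiling $\cP_n$ with $d_N(\partial_S\cP_n)<\delta$, where $S\supseteq S_n$ is large and $\delta$ is small. We bound $d_N$ of the union of the tiles violating each condition.

For (G1) it is at most $\delta/\e_n$, by Lemma \ref{aver}. A point $x$ in a tile violating (G2) lies in $\partial_S\cP_n$ or has $|Sx|<K_{n-1}/\e_n$. By aperiodicity, the bound is $\delta$ once $S$ is large. For (G3) it is less than $\eta_n/2$ for suitable $S$ and $\delta$, by Lemma \ref{face}. The tiles violating (G4) have finite union, which is null. For small $\delta$ the total is less than $\eta_n$.
\end{proof}

The part of a good tile not covered by good tiles of the previous level may itself contain large F{\o}lner sets. It therefore has to be spread out without breaking up the good tiles inside it. The next lemma does this.

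\begin{lemma}\label{order}
Let $m\geq1$, and let $Q$ be a nonempty finite union of tiles of $\cP_{m-1}$ with $|Q\setminus U_{m-1}|\leq\eta_{m-1}|Q|$. Then $Q$ has a linear order with the following properties for all $1\leq n<m$.
\begin{itemize}
\item[(L1)] Each good tile $P\subseteq Q$ of level $n$ is a union of at most $2\e_n|P|$ intervals.
\item[(L2)] $Q$ is partitioned into intervals $\widetilde P\supseteq P$, one for each such $P$, with $|\widetilde P\setminus P|\leq2\e_n|P|$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard $Q$ as a good tile of level $m$, and ignore all other tiles of level at least $m$. A good tile $R\subseteq Q$ of level $j\geq1$ is partitioned by the maximal good tiles of lower level inside it. Call those of level $j-1$ its \emph{children}, and the others its \emph{strays}. The strays cover exactly $R\setminus U_{j-1}$. So there are at most $\eta_{j-1}|R|$ of them, each with at most $K_{j-2}$ points, and there are none if $j=1$.

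We order $R$ by induction on $j$. Write its children one after another, each in its own order. The places between consecutive children are the \emph{gaps} of $R$. Then insert each stray of $R$, as an unbroken string in its own order, into a gap \emph{of one of the children}. We use each gap at most once, and put at most $\e_{j-1}|P|/K_{j-2}$ strays into a child $P$.

To see that there is enough room, let $j\geq2$ and put $t=|P|/K_{j-2}$. By (G2), $t\geq1/\e_{j-1}\geq4$. By (G3), $P$ has at least $3t/4$ children, hence at least $3t/4-1\geq\e_{j-1}t$ gaps. So $P$ can receive
$$\lfloor\e_{j-1}t\rfloor\geq\e_{j-1}t/2=2\eta_{j-1}|P|$$
strays. The children cover at least half of $R$, so all strays can be placed. Note that the gaps of $R$ are still empty, and that $R$ ends with the last point of its last child.

Once a good tile $P$ has been ordered, the only strings inserted between two of its points are strays of the tile of which $P$ is a child. Indeed, every other later insertion goes into a gap of a tile that is disjoint from $P$ or has higher level, and such a gap never separates two points of $P$. In particular, strays are intervals of $Q$.

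Let $P$ be good of level $n$, where $1\leq n<m$, and let $\widehat P$ be the smallest interval containing it. Then $\widehat P\setminus P$ consists of at most $\e_n|P|/K_{n-1}$ strays, all disjoint from $U_n$. Hence (L1) holds, the intervals $\widehat P$ are disjoint, and $|\widehat P\setminus P|\leq\e_n|P|$.

Now let $x\in Q\setminus U_n$. Among the good tiles containing $x$, let $D$ have the largest level below $n$, and let $R$ have the smallest level $j>n$. Then $D$ is a stray of $R$, and it sits in a gap of a child $P'$ of $R$. If $j=n+1$, then $D\subseteq\widehat{P'}$. Otherwise, $D$ immediately follows the last point of a child of $P'$, and this child has level $j-2\geq n$. Descending through last children, we see that this point is the last point of a good tile $P$ of level $n$. So $D$ immediately follows $\widehat P$, and $|D|\leq K_{n-1}\leq\e_n|P|$. Let $\widetilde P$ be $\widehat P$ together with such a $D$, if there is one. This proves (L2).
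\end{proof}

\begin{proof}[Proof of Proposition \ref{sand}]
By (G4), each point lies in finitely many good tiles. So the maximal good tiles, which we call \emph{blocks}, partition $X$. Their levels are unbounded, since every $U_n$ is nonempty. Index the blocks as $(B_i)_{i\in\Z}$ so that $B_{2i}$ has level at least $|i|$. Order each block of positive level by Lemma \ref{order}, and concatenate the blocks. This identifies $X$ with $\Z$.

Fix $n\geq1$. Every good tile $P$ of level $n$ satisfies (L1) and has an interval $\widetilde P$ as in (L2). If $P$ is itself a block, we take $\widetilde P=P$. These intervals partition the complement of the blocks of level less than $n$. Those blocks have bounded size and $|B_{2i}|\to\infty$, so their union has upper Banach density zero.

Let $\mu\in N$. By (L1) and Lemmas \ref{aver} and \ref{good},
\begin{equation}\label{dir1}
\mu(\{x\mid x+1\notin\cP_n(x)\})\leq\eta_n+2\e_n.
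\end{equation}
Since $\cP_n$ has a finite bound in $\Gamma$ and $n$ is arbitrary, Lemma \ref{piece} shows that $\mu\in M(\Z)$.

Let $\nu\in M(\Z)$. The intervals $\widetilde P$ have length at most $2K_n$. Together with the remaining singletons, they form a tiling for the shift. By (G1) and (L2), all but at most $3\e_n|\widetilde P|$ points $x\in\widetilde P$ satisfy $S_nx\subseteq\widetilde P$. So Lemma \ref{aver}, applied to the shift, gives
\begin{equation}\label{dir2}
\nu(\{x\mid |sx-x|>2K_n\})\leq3\e_n\qquad(s\in S_n).
\end{equation}
By Lemma \ref{piece}, $\nu\in M$.
\end{proof}

\section{Permutations preserving all means}

For amenable groups, Lemma \ref{piece} has a converse. The proof combines the idea behind Case 1 in the proof of \cite[Theorem 2]{AE} with a transfinite choice of disjoint F{\o}lner sets in the spirit of \cite{Chou}.

\begin{lemma}\label{rigid}
Let $H$ be an infinite amenable group of any cardinality, and let $\sigma$ be a permutation of $H$ preserving all invariant means. For every $\e>0$ there is a finite $T\subseteq H$ such that
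$$B_T=\{x\mid\sigma x\notin Tx\}$$
has measure less than $\e$ for all invariant means.
\end{lemma}
\begin{proof}
Suppose that this fails for some $\e$. Take a F{\o}lner net $(F_i)$ in $H$ indexed by a directed set of cardinality $|H|$, and give the index set a well-ordering $\prec$ of type $|H|$. We recursively choose right translates $A_i=F_ix_i$ such that
\begin{itemize}
\item $A_i$ misses $Z_i=\bigcup_{j\prec i}(A_j\cup\sigma A_j\cup\sigma^{-1}A_j)$,
\item $|A_i\cap B_T|\geq\e|A_i|/2$, where $T=F_iF_i^{-1}$.
\end{itemize}
For this, take an invariant $\mu$ with $\mu(B_T)\geq\e$. The function $x\mapsto|F_ix\cap B_T|/|F_i|$ has integral at least $\e$. The set $F_i^{-1}Z_i$ has cardinality less than $|H|$, so it has infinitely many disjoint translates and is null. Hence a suitable $x_i$ exists.

Let $A=\bigcup_iA_i$. If $y\in A_i\cap B_T$, then $\sigma y\notin A_i$, because $A_i\subseteq Ty$. Also $\sigma y\notin A_j$ for $j\neq i$. A cluster point $\nu$ of the net of uniform measures on the $A_i$ is therefore an invariant mean with $\nu(A)=1$ and $\nu(\sigma^{-1}A)\leq1-\e/2$. This is a contradiction.
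\end{proof}

\begin{lemma}\label{back}
Let $\Gamma$ act on $\Z$ preserving every mean in $M(\Z)$. Then $M(\Z)$ is uniformly hyperfinite for $\Gamma$, and the sets $\{1,\dots,n\}$ form a hyperfinite F{\o}lner sequence for $\Gamma$.
\end{lemma}
\begin{proof}
Put $d=d_{M(\Z)}$, and fix $S$ and $\e$. By Lemma \ref{rigid} there is an $r\geq1$ such that $B=\{x\mid\max_{s\in S}|sx-x|>r\}$ has $d(B)<\e/2$. Let $K>2r/\e$ and $Y=B\cup(\{1,\dots,r\}+K\Z)$. Then $d(Y)<\e$, and the $S$-components of $\Z\setminus Y$ have size at most $K$. Moreover, $\partial_S\{1,\dots,n\}$ has at most $2r$ points outside $B$. Since $\limsup_n|A\cap\{1,\dots,n\}|/n\leq d(A)$ for every $A$, the lemma follows. The finitely many exceptional $n$ are handled by increasing $K$.
\end{proof}

We shall use the observation that if $|S^kx|<k$, then the orbit of $x$ under the subgroup $\langle S\rangle$ has fewer than $k$ points.

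\begin{proof}[Proof of Theorem \ref{t2}]
An action is aperiodic if and only if $|F_n|\to\infty$ for every F{\o}lner sequence. Indeed, a set $F$ with $\partial_SF\neq F$ contains some $Sx$. Conversely, if the action is not aperiodic, then the observation gives $\langle S_n\rangle$-orbits of bounded size, and these form a F{\o}lner sequence.

So both 1) and 2) imply 3), by Proposition \ref{unif}. The same proposition gives 3) for aperiodic actions of amenable groups. By Proposition \ref{beta}, 3) implies 1).

Assume 3). F{\o}lner sequences exist by Lemma \ref{nam}. Passing to limit means shows that $\limsup_n|Y\cap F_n|/|F_n|\leq d_M(Y)$ for any F{\o}lner sequence and any $Y$. This gives 2). Proposition \ref{sand} with $N=M$ gives 4).

Assume 4), and identify $X$ with $\Z$. By Lemma \ref{back}, $M$ is uniformly hyperfinite. If the action were not aperiodic, there would be a F{\o}lner sequence of sets of a fixed size $j$. Its limit means take values in $\frac1j\Z$, whereas every mean in $M(\Z)$ gives $2j\Z$ measure $\frac1{2j}$. So 3) holds.

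Finally, consider two aperiodic actions on $X$ with the same invariant means. Suppose that $(F_n)$ is a F{\o}lner sequence for the first but not for the second. Along a subsequence, some element $\sigma$ of the second group satisfies $|\sigma F_n\setminus F_n|\geq c|F_n|$ with $c>0$. Since $|F_n|\to\infty$, we may thin out the sequence and delete $o(|F_n|)$ points so that $F_n$ misses $F_m\cup\sigma F_m\cup\sigma^{-1}F_m$ for all $m<n$. A limit mean then gives measure $1$ to $A=\bigcup_nF_n$ and measure at most $1-c$ to $\sigma^{-1}A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{t2} we may assume that $H=\Z$. Conditions 1) and 3) are equivalent by Proposition \ref{beta}, and 4) implies 2) by Lemma \ref{back}.

Assume 2). After thinning out the sequence and deleting $o(|F_n|)$ points, the $F_n$ are disjoint. Let $\mu$ be a limit mean; it is diffuse. Given $S$ and $\e$, choose $Y_n\subseteq F_n$ as in the definition of a hyperfinite sequence. The complement of $\bigcup_n(F_n\setminus(Y_n\cup\partial_SF_n))$ is an $S$-separator of measure at most $\e$. This gives 3).

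It remains to derive 4) from 1). We distinguish two cases.

\smallskip\noindent
{\bf Case 1.} For every $k$ there is an $S$ such that $\{x\mid|Sx|<k\}$ is finite. Then the face given by Lemma \ref{minim} is aperiodic, and Proposition \ref{sand} applies.

\smallskip\noindent
{\bf Case 2.} For some $k$, the set $\{x\mid|Sx|<k\}$ is infinite for all $S$. Then we can choose disjoint sets $O_n$, where $O_n$ is an $\langle S_n\rangle$-orbit with fewer than $k$ points. Divide them into families $C_i$, $i\in\Z$, where $C_i$ has $|i|+1$ members. List each $C_i$ orbit by orbit, concatenate these lists, and put the remaining points of $X$ between consecutive lists, at most one in each place. The remaining points have upper Banach density zero. Each $\gamma\in\Gamma$ preserves all but finitely many $O_n$, so $|\gamma x-x|<k$ off a set of upper Banach density zero. Now Lemma \ref{piece} gives 4).
\end{proof}

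\begin{proof}[Proof of Theorem \ref{t3}]
The finite orbits are the minimal finite sets that have full measure for some invariant mean. So a mean equivalence matches the finite orbits, and the listed data are invariants.

Conversely, every invariant mean is a convex combination of invariant means concentrated on $X_\infty$ or on its complement. So we may treat the two parts separately. If $X_\infty$ is amenable we use Theorem \ref{t2}, and otherwise any bijection will do. It now suffices to show that if all orbits are finite, then some permutation $\sigma$ whose cycles are the orbits has the same invariant means as $\Gamma$. Indeed, permutations of the same cycle type are conjugate.

Let $X_k$ be the union of the orbits of size at most $k$. As $\Gamma$ is finitely generated, these orbits tile $X_k$ both for $\Gamma$ and for any such $\sigma$. If $X=X_k$ for some $k$, then Lemma \ref{piece} finishes the proof.

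Otherwise, let $N$ consist of the invariant means vanishing on every $X_k$. This is a nonempty closed aperiodic face, and it is uniformly hyperfinite by Proposition \ref{unif}. Construct good tiles as in Lemma \ref{good}. By compactness there is a $k_n$ such that $\mu(X\setminus U_n)<\eta_n$ for all $\mu\in M$ with $\mu(X_{k_n})=0$. For an orbit $O$, let $m(O)$ be the largest $m\geq0$ with $|O\setminus U_m|\leq\eta_m|O|$; it exists by (G4). Considering the uniform measure on $O$, we see that $m(O)\geq n$ if $|O|>k_n$. Order $O$ by Lemma \ref{order} with $m=m(O)+1$, and close the order into a cycle of $\sigma$.

Then (L1) and (L2) hold at level $n$ on all orbits outside $X_{k_n}$. So the estimates (\ref{dir1}) and (\ref{dir2}) hold on $X\setminus X_{k_n}$, for all $\Gamma$-invariant $\mu$ and all $\sigma$-invariant $\nu$, with $\sigma$ in place of the shift. On $X_{k_n}$, each element of either group agrees with elements of the other on the parts of a finite partition. By Lemma \ref{piece}, the two actions have the same invariant means.
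\end{proof}

\section{On the question of van Douwen}

\begin{proof}[Proof of Theorem \ref{t4}]
If $\Gamma$ is countably infinite and amenable, Theorem \ref{t2} transports its regular action to $H$ as required.

Conversely, let $\Gamma$ act almost freely on $H$, preserving all invariant means. By Theorem \ref{t1} there is a diffuse hyperfinite mean $\mu$. Given $S$ and $\e$, take a tiling with $\mu(\partial_S\cP)<\e$ and with bound $T$. For all but finitely many $x$, the map $\gamma\mapsto\gamma x$ is injective on $ST$. By Lemma \ref{aver}, infinitely many tiles satisfy $|\partial_SP|<\e|P|$, so one of them contains such a point $x$. Put $F=\{\gamma\in T\mid\gamma x\in P\}$. Then $|F|=|P|$. If $\gamma\in F$ and $\gamma x\notin\partial_SP$, then injectivity gives $S\gamma\subseteq F$. Hence $|\partial_SF|<\e|F|$ in $\Gamma$, and $\Gamma$ is amenable.

For the second part we follow the idea of Glasner and Monod \cite{GM} and let $\Lambda$ act on a null set. By Theorem \ref{t2} we may assume that $H=\Z$. Let the generator $t$ of the factor $\Z$ act by the shift. Every nontrivial element of $\Lambda*\Z$ is conjugate into one of the factors or to a word
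$$w=\lambda_mt^{a_m}\cdots\lambda_1t^{a_1},\qquad\lambda_i\neq1,\ a_i\neq0.$$
For each such word choose integers $y_0,\dots,y_m$, and put $z_i=y_{i-1}+a_i$. Choose also infinitely many spare points. We place the clusters $\{y_{i-1},z_i\}$ and $\{y_m\}$, for all words, and the spare points one after another, with gaps tending to infinity. Then all chosen points are distinct, and they form a set of upper Banach density zero.

Using spare points, extend each pair $\{z_i,y_i\}$ to a separate free $\Lambda$-orbit with $\lambda_iz_i=y_i$. Let $\Lambda$ fix all other integers. Then $wy_0=y_m\neq y_0$, and both factors act faithfully. So the action is faithful and transitive. Since $\Lambda$ moves only a set of upper Banach density zero, the invariant means are exactly those of the shift.
\end{proof}

\section{Uncountable groups}

In this section we prove Theorem \ref{t5}.

\subsection{Abelian groups}

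Let $G$ be abelian of uncountable cardinality $\kappa$. We show that $G$ is mean equivalent to $\bigoplus_\kappa\Z$. Write $G$ as the union of a continuous increasing chain of subgroups $(G_\alpha)_{\alpha<\kappa}$, where $G_0=0$ and each $Q_\alpha=G_{\alpha+1}/G_\alpha$ is countably infinite. By Theorem \ref{t2} there are mean equivalences $q_\alpha:\Z\to Q_\alpha$. After a translation, $q_\alpha(0)=0$.

Call a function on $\Z$ \emph{tight} if for each $\e>0$ it takes finitely many values outside a set $B$ with $d_{M(\Z)}(B)<\e$. Applying Lemma \ref{rigid} to $Q_\alpha$ and to $\Z$, we see that the functions
$$q_\alpha(n+1)-q_\alpha(n)\qquad\mbox{and}\qquad k_u(n)=q_\alpha^{-1}(q_\alpha(n)+u)-n\quad(u\in Q_\alpha)$$
are tight. Fix a set-theoretic section $\ell:Q_\alpha\to G_{\alpha+1}$, and define $s_\alpha:\Z\to G_{\alpha+1}$ by
$$s_\alpha(0)=0,\qquad s_\alpha(n+1)-s_\alpha(n)=\ell(q_\alpha(n+1)-q_\alpha(n)).$$
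Then $s_\alpha(n)$ is a lift of $q_\alpha(n)$, and $s_\alpha(n+k)-s_\alpha(n)$ is tight for each fixed $k$. By transfinite induction, every $x\in G$ is uniquely a sum $\sum_\alpha s_\alpha(n_\alpha)$ with finitely many nonzero $n_\alpha$. This identifies $G$ with $\bigoplus_\kappa\Z$. Let $e_\alpha$ be the permutation that increases $n_\alpha$ by one.

Let $\mu$ be $G$-invariant. Adding an element of $G_{\alpha+1}$ to $x$ adds its image in $Q_\alpha$ to $q_\alpha(n_\alpha)$. So the distribution of $q_\alpha(n_\alpha)$ is an invariant mean on $Q_\alpha$, and that of $n_\alpha$ lies in $M(\Z)$. Since $e_\alpha(x)-x$ is a tight function of $n_\alpha$, Lemma \ref{piece} shows that $e_\alpha$ preserves $\mu$.

Conversely, let $\nu$ be invariant under all $e_\alpha$. We show by induction that it is $G_\alpha$-invariant. Limit steps are trivial. Let $g\in G_{\alpha+1}$ have image $u\in Q_\alpha$, and write $k=k_u(n_\alpha)$. Then
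$$x+g=e_\alpha^k(x)+c,\qquad c=g-\bigl(s_\alpha(n_\alpha+k)-s_\alpha(n_\alpha)\bigr)\in G_\alpha.$$
The pair $(k,c)$ is a tight function of $n_\alpha$, whose distribution lies in $M(\Z)$. By the induction hypothesis and Lemma \ref{piece}, $g$ preserves $\nu$. This proves the first part of Theorem \ref{t5}.\qed

\subsection{Commensurated subgroups}

A subgroup $G_0\leq G$ is \emph{commensurated} if $G_0\cap g^{-1}G_0g$ has finite index in $G_0$ for all $g\in G$. The elements $g$ with this property are closed under products, so it suffices to check a symmetric generating set.

Let $G$ and $H$ be mean equivalent infinite amenable groups. We let them act freely and transitively on one set, with the same invariant means, and fix such a mean $\mu$. By Lemma \ref{rigid}, for each $g\in G$ there is a countable $C(g)\subseteq H$ with the following property: every set of positive measure has a subset of positive measure on which $g$ agrees with a single element of $C(g)$. Choose $C(h)\subseteq G$ for $h\in H$ in the same way. Call subgroups $G_0\leq G$ and $H_0\leq H$ \emph{matched} if $C(g)\subseteq H_0$ for all $g\in G_0$ and $C(h)\subseteq G_0$ for all $h\in H_0$.

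\begin{lemma}\label{comm}
If $G_0$ and $H_0$ are matched and $H_0$ is commensurated, then so is $G_0$.
\end{lemma}
\begin{proof}
Given $g\in G$, choose $h\in H$ such that $A=\{x\mid gx=hx\}$ has positive measure. Put $K=G_0\cap g^{-1}G_0g$ and $L=H_0\cap h^{-1}H_0h$, and let $m=[H_0:L]$. Suppose that $k_1,\dots,k_r\in G_0$ give distinct cosets $Kk_i$, where $r\mu(A)>m$.

The function $\sum_i1_A(k_ix)$ has integral greater than $m$. So there is a set $B$ of positive measure with $k_iB\subseteq A$ for $m+1$ indices $i$. Shrinking $B$, we may assume that each of these $k_i$ agrees on $B$ with some $l_i\in H_0$. For two distinct such indices, $l=l_il_j^{-1}\in L$. Put $k=k_ik_j^{-1}$. For $y\in k_jB$ we have $y\in A$ and $ky=ly\in A$, so
$$gky=hly=(hlh^{-1})gy.$$
The element $hlh^{-1}\in H_0$ agrees with some $k'\in G_0$ at a point of $gk_jB$. By freeness, $gkg^{-1}=k'$. So $k\in K$, a contradiction. Hence $[G_0:K]\leq m/\mu(A)$.
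\end{proof}

\subsection{Nilpotent groups}

We code stationary sets by ladder systems, a standard device in the theory of almost free groups \cite{EM}. Let $E\subseteq\lambda$ be a nonempty set of ordinals of cofinality $\omega$. For $\delta\in E$ fix an increasing sequence $(\delta_n)$ converging to $\delta$. Let $V$ be the $\mathbb F_2$-vector space with basis
$$a_\xi\quad(\xi<\kappa),\qquad c_{\delta,n}\quad(\delta\in E,\ n\in\N).$$
For $\delta\in E$, let $b_\delta$ be the linear map that sends $a_{\delta_n}$ to $a_{\delta_n}+c_{\delta,n}$ for each $n$ and fixes the other basis vectors. These maps are commuting involutions. The group
$$G_E=V\rtimes\langle b_\delta\mid\delta\in E\rangle$$
has cardinality $\kappa$. It is two-step nilpotent, since all commutators lie in the central subgroup spanned by the $c_{\delta,n}$. The $a_\xi$-coordinates are homomorphisms from $G_E$ to $\mathbb F_2$. For $I\subseteq\kappa$, let $G_E(I)$ be generated by the $a_\xi$ with $\xi\in I$ and the $b_\delta,c_{\delta,n}$ with $\delta\in E\cap I$.

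\begin{lemma}\label{ladder}
Suppose that $I\cap\lambda$ is an ordinal $\alpha<\lambda$. Then $G_E(I)$ is commensurated if and only if $\alpha\notin E$.
\end{lemma}
\begin{proof}
It suffices to consider the generators outside $G_E(I)$, all of which are involutions. The $c_{\delta,n}$ are central. If $\xi\notin I$, then $a_\xi$ centralizes $G_E(I)$, because the ladder of any $\delta\in E\cap I$ lies in $I$.

Let $\delta\in E\setminus I$ and $g\in G_E(I)$. Then $b_\delta gb_\delta^{-1}\in G_E(I)$ if and only if all $a_{\delta_n}$-coordinates of $g$ vanish. This defines a subgroup of finite index exactly when only finitely many $\delta_n$ lie below $\alpha$. That happens exactly when $\delta\neq\alpha$.
\end{proof}

Suppose that $G_E$ and $G_{E'}$ are mean equivalent, and choose the sets $C(g)$ as above. For finite $J\subseteq\kappa$, the groups $G_E(J)$ and $G_{E'}(J)$ are countable. So there is a countable $\Phi(J)\subseteq\kappa$ such that $C(g)\subseteq G_{E'}(\Phi(J))$ for all $g\in G_E(J)$, and symmetrically. If $I$ is closed under $\Phi$, then $G_E(I)$ and $G_{E'}(I)$ are matched.

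For $\alpha<\lambda$, let $I_\alpha$ be the closure of $\alpha$ under $\Phi$. These sets form a continuous increasing chain, and each has cardinality less than $\lambda$. Since $\lambda$ is regular, $I_\alpha\cap\lambda=\alpha$ for a closed unbounded set of $\alpha$. For such $\alpha$, Lemmas \ref{comm} and \ref{ladder} show that $\alpha\in E$ if and only if $\alpha\in E'$. So $E\triangle E'$ is not stationary.

By Solovay's theorem \cite[Theorem 8.10]{Jech}, the stationary set of ordinals of cofinality $\omega$ below $\lambda$ is a disjoint union of $\lambda$ stationary sets. The nonempty unions of these give $2^\lambda$ sets $E$ with pairwise stationary symmetric differences. The corresponding groups $G_E$ are pairwise inequivalent, which completes the proof of Theorem \ref{t5}.\qed

\end{document}
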